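\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A short proof of the Colbois--Savo lower bounds for the Laplacian with zero magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\bd}{\partial}
\newcommand{\Z}{{\bf Z}}

\begin{document}
\maketitle

\begin{abstract}
We consider the first Neumann eigenvalue of the magnetic Laplacian with a closed potential on the region between two convex curves. Colbois and Savo bounded it from below, linearly in the ratio of the minimal to the maximal width, by covering the region with thin overlapping annuli. We give a one-page proof which uses instead the level curves of one explicit convex function. It yields a stronger inequality, with the optimal constant and no regularity assumption on the curves. We also obtain bounds which are linear in the same ratio for several convex holes and for several Aharonov--Bohm poles, where the known exponents were $4$ and $2$.
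\end{abstract}

\noindent{\it AMS classification}: 58J50, 35P15\\
{\it Keywords}: magnetic Laplacian, first eigenvalue, convex annuli, coarea formula

\section{Introduction}

\subsection{Definitions and earlier results}

Let $\Omega\subset{\bf R}^2$ be a bounded Lipschitz domain and let $A$ be a smooth, real, closed one-form on $\bar\Omega$. For a complex-valued function $u$ put $\nabla^A_Xu=du(X)-iA(X)u$. The first eigenvalue of the magnetic Laplacian $(\nabla^A)^\star\nabla^A$ with magnetic Neumann conditions is
$$
\lambda_1(\Omega,A)=\min_{0\ne u\in H^1(\Omega)}
\frac{\int_\Omega\abs{\nabla^Au}^2}{\int_\Omega\abs u^2},
$$
and the minimizers are smooth in $\Omega$. The {\it flux} of $A$ around a loop $c$ is $\Phi=\frac1{2\pi}\oint_cA$. As $A$ is closed, it depends only on the homotopy class of $c$. We write $d(\Phi,\Z)$ for its distance to the nearest integer.

By \cite{Sh} and \cite{HHHO}, the first eigenvalue vanishes exactly when all fluxes are integers. Colbois and Savo gave quantitative forms of this fact for Riemannian cylinders in \cite{CS1}, and for convex planar domains with convex holes in \cite{CS2}. Upper bounds and isoperimetric inequalities can be found in \cite{CS3,GK,MPS}.

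Our purpose is to give a simple proof of the main result, Theorem 1, of \cite{CS2}; we know of no earlier proof other than the original one. We then treat the other two estimates of that paper. No result of \cite{CS1} or \cite{CS2} is used in the proofs. The ideas taken from these papers are pointed out below.

\subsection{The bound for doubly connected domains}

Let $\Omega=F\setminus\bar G$, where $F$ and $G$ are non-empty, bounded, open convex sets with $\bar G\subset F$. A unit vector $v$ is an {\it outer normal} to $G$ at $p\in\bd G$ if $\scal v{y-p}\le0$ for all $y\in G$. An {\it orthogonal ray} is a segment which leaves $\bd G$ along an outer normal and stops when it next meets $\bd\Omega$. As in \cite{CS2}, the {\it minimal width} $\beta$ and the {\it maximal width} $B$ are the infimum and the supremum of the lengths of these rays.\footnote{At a corner of $G$ all outer normals count. In the displayed definition of $B(\Omega)$ in \cite[Section 2.2]{CS2}, $\beta(p)$ is a misprint for $B(p)$: the proofs and the example there use the quantity defined here.}

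Theorem 1 of \cite{CS2} states that, for piecewise-smooth boundaries,
\begin{equation}\label{olda}
\lambda_1(\Omega,A)\ge\frac{\pi^2}8\,\frac{\abs F^2}{\abs{\bd F}^2D(F)^4}\,
\frac\beta B\,d(\Phi^A,\Z)^2,
\end{equation}
where $\Phi^A$ is the flux around $G$ and $D(F)$ is the diameter of $F$. It also states that
\begin{equation}\label{oldb}
\lambda_1(\Omega,A)\ge\frac{\pi^2}{\abs{\bd F}^2}\,\frac\beta B\,d(\Phi^A,\Z)^2
\end{equation}
when $\bd F$ is smooth and has normal injectivity radius larger than $\beta$. We prove the following.

\begin{theorem}\label{main}
Let $\Omega=F\setminus\bar G$ with $F$ and $G$ convex as above, and let $A$ be a closed one-form with flux $\Phi^A$ around $G$. Then
\begin{equation}\label{new}
\lambda_1(\Omega,A)\ge\frac{4\pi^2}{\abs{\bd F}^2}\,\frac\beta B\,d(\Phi^A,\Z)^2.
\end{equation}
\end{theorem}

This contains \eqref{oldb}. Since $\abs F\le D(F)^2$, it also contains \eqref{olda}. The constant $4\pi^2$ is optimal (Section \ref{sharp}), and the examples of \cite{CS1,CS2} show that the exponent of $\beta/B$ is optimal too.

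The proof integrates the one-dimensional eigenvalue inequality over the level curves of a function $\psi$. This method is that of \cite[Theorem 1]{CS1}, and it was used earlier for Hardy inequalities in \cite{LW,Ba}. It loses the factor $\inf\abs{\nabla\psi}/\sup\abs{\nabla\psi}$. In \cite{CS1}, $\psi$ is linear on each orthogonal ray, which gives \eqref{new} with $\beta^2/B^2$ in place of $\beta/B$. In \cite{CS2} that quadratic bound is extended to annuli with corners and applied to about $B/\beta$ overlapping annuli, bounded by level curves of the distances $\rho_1$ to $G$ and $\rho_2$ to $\bd F$. Most of the work there goes into the corners of these annuli.

What is new here is the choice
\begin{equation}\label{psi}
\psi=\max\Big\{\frac{\rho_1}B,\ 1-\frac{\rho_2}\beta\Big\}.
\end{equation}
This function is convex, and its slope is $1/B$ or $1/\beta$ almost everywhere. So the linear bound follows directly, with no covering, no approximation of the domain and no study of corners.

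\subsection{The bound for multiply connected domains}

Now let $\Omega=F\setminus(\bar G_1\cup\dots\cup\bar G_n)$, where $F$ is bounded, open and convex, and the holes $G_j$ are smooth, open and convex, with disjoint closures contained in $F$. Orthogonal rays may start from any hole, and $\beta$, $B$ are defined as before. Let $\Phi_j$ be the flux around $G_j$ and put $\gamma=\min_jd(\Phi_j,\Z)$.

\begin{theorem}\label{holes}
For every such domain and every closed one-form $A$,
$$
\lambda_1(\Omega,A)\ge\frac4{3\abs{\bd F}^2}\,\frac\beta B\,\gamma^2.
$$
\end{theorem}

Theorem 2 of \cite{CS2} gives the lower bound
\begin{equation}\label{oldholes}
\frac{\pi^2}{2(\abs{\bd F}+2\pi B)^2}\,\frac{\beta^4}{B^4}\,\gamma^2,
\end{equation}
and its authors expected that the exponent $4$ could be lowered. For $n=1$ this bound follows from Theorem \ref{main}. For $n\ge2$ it follows from Theorem \ref{holes}, because then $B\ge2\beta$ (Section \ref{compare}) and $\pi^2/16<4/3$.

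\subsection{The bound for Aharonov--Bohm operators}

Let $\mathcal P=\{p_1,\dots,p_n\}$ be a set of poles in a bounded convex domain $F$. Let $A$ be a closed one-form on $\bar F\setminus\mathcal P$ with flux $\Phi_j$ around $p_j$, and define $\gamma$ as above. Following \cite{CS2}, set
$$
\lambda_1(F\setminus\mathcal P,A)=\liminf_{\delta\to0}\lambda_1(F\setminus\mathcal P(\delta),A),
$$
where $\mathcal P(\delta)$ is the union of the closed disks of radius $\delta$ about the poles. Let $\beta(\mathcal P)$ and $B(\mathcal P)$ be the minimum and the maximum of $\abs{p-q}$ over $p\in\mathcal P$ and $q\in\mathcal P\cup\bd F$ with $q\ne p$.

\begin{theorem}\label{poles}
With this notation,
$$
\lambda_1(F\setminus\mathcal P,A)\ge\frac{2\pi^2}{\abs{\bd F}^2}\,
\frac{\beta(\mathcal P)}{B(\mathcal P)}\,\gamma^2.
$$
For $n=1$ the constant $2\pi^2$ can be replaced by $4\pi^2$.
\end{theorem}

If $n\ge2$, prolonging the segment $p_1p_2$ up to $\bd F$ shows that $B(\mathcal P)\ge2\beta(\mathcal P)$. Hence for every $n$ we recover the bound $4\pi^2\abs{\bd F}^{-2}\beta(\mathcal P)^2B(\mathcal P)^{-2}\gamma^2$ of \cite[Theorem 3]{CS2}.\footnote{In the definition of $B(\mathcal P)$ in \cite{CS2}, the distance from a pole to the boundary must be read as the distance to the farthest boundary point, as we do here. Otherwise the ratio would equal $1$ for a single pole, whereas the eigenvalue tends to zero as the pole approaches the boundary; see \cite{CS3,FRS}.}

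\smallskip

The three theorems are proved in Sections \ref{secmain}, \ref{secholes} and \ref{secpoles}.

\section{Proof of Theorem \ref{main}}\label{secmain}

We first recall the inequality on a single loop, then describe the level curves of $\psi$, and finally integrate. We use two textbook facts.

\begin{itemize}
\item The boundary of a bounded open convex set in the plane is a rectifiable simple closed curve, and $\abs{\bd K}\le\abs{\bd K'}$ for any two such sets $K\subseteq K'$ (see \cite{Sc}).
\item A Lipschitz function $\psi$ on $\Omega$ is differentiable almost everywhere, and the coarea formula $\int_\Omega f\abs{\nabla\psi}=\int_{\bf R}\big(\int_{\psi=t}f\big)\,dt$ holds for every Borel function $f\ge0$ (see \cite[Chapter 3]{EG}).
\end{itemize}

\subsection{The inequality on a loop}

The following lemma is well known.

\begin{lemma}\label{loop}
Let $c$ be a rectifiable loop in $\Omega$ with length $\ell>0$ and flux $\Phi$. For every $u\in C^1(\Omega)$,
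$$
\int_c\abs{\nabla^Au}^2\ge\frac{4\pi^2}{\ell^2}\,d(\Phi,\Z)^2\int_c\abs u^2.
$$
\end{lemma}

\begin{proof}
Parametrize $c$ by arc length and put $w(s)=u(c(s))\exp\big(-i\int_0^sA(c')\big)$. Then $w$ is Lipschitz on $[0,\ell]$, and
\begin{equation}\label{gauge}
\abs w=\abs u,\qquad\abs{w'}\le\abs{\nabla^Au}\ \text{ a.e.},\qquad
w(\ell)=e^{-2\pi i\Phi}w(0).
\end{equation}
The functions $e_k(s)=\ell^{-1/2}e^{2\pi i(k-\Phi)s/\ell}$, $k\in\Z$, form an orthonormal basis of $L^2(0,\ell)$. Since $w\bar e_k$ takes the same value at $0$ and $\ell$, integration by parts gives $\scal{w'}{e_k}=\frac{2\pi i}\ell(k-\Phi)\scal w{e_k}$. The lemma follows from Parseval's identity.
\end{proof}

\subsection{The level curves of $\psi$}

On $\bar F$ let $\rho_1(x)=d(x,G)$ and $\rho_2(x)=d(x,\bd F)$, and let $\psi$ be the Lipschitz function \eqref{psi}.

\begin{lemma}\label{levels}
{\rm a)} One has $0<\psi<1$ on $\Omega$. For $0<t<1$, the set $\{\psi=t\}$ is a closed convex curve in $\Omega$ which surrounds $G$ and has length at most $\abs{\bd F}$.

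{\rm b)} One has $1/B\le\abs{\nabla\psi}\le1/\beta$ almost everywhere on $\Omega$.
\end{lemma}

\begin{proof}
a) The shortest segment from $\bar G$ to a point $x\notin\bar G$ leaves $G$ along an outer normal. If $x\in\bd F$ it is an orthogonal ray, so $\rho_1(x)\ge\beta$. If $x\in\Omega$ it is a proper part of one, so $\rho_1(x)<B$. Thus $\rho_2\ge\beta$ on $\bar G$ and $\rho_1<B$ on $F$, and therefore
$$
\psi=0\ \text{ on }\bar G,\qquad0<\psi<1\ \text{ on }\Omega,\qquad\psi=1\ \text{ on }\bd F.
$$
The function $\rho_1$ is convex, being the distance to a convex set. The function $\rho_2$ is concave, being the infimum of the distances to the supporting lines of $F$, which are affine on $\bar F$. Hence $\psi$ is convex, and $K_t=\{\psi<t\}$ is an open convex set with $\bar G\subset K_t\subset F$. If $\psi(x)=t$, convexity gives $\psi<t$ on the open segment from $x$ to a point of $G$. So $\{\psi=t\}=\bd K_t$, and $\abs{\bd K_t}\le\abs{\bd F}$.

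b) At almost every $x\in\Omega$ the functions $\rho_1,\rho_2,\psi$ are all differentiable, and there the distance functions $\rho_1,\rho_2$ have unit gradient. Let $f$ be one of the two functions in \eqref{psi} with $f(x)=\psi(x)$. Then $\psi-f$ has a minimum at $x$, so $\abs{\nabla\psi(x)}=\abs{\nabla f(x)}$, which is $1/B$ or $1/\beta$.
\end{proof}

\subsection{End of the proof}

Let $u$ be a first eigenfunction and put $\mu=4\pi^2d(\Phi^A,\Z)^2/\abs{\bd F}^2$. For $0<t<1$ the curve $\{\psi=t\}$ has flux $\Phi^A$ and length at most $\abs{\bd F}$, by Lemma \ref{levels}a. So Lemma \ref{loop} gives
$$
\int_{\psi=t}\abs{\nabla^Au}^2\ge\mu\int_{\psi=t}\abs u^2.
$$
Integrate over $t\in(0,1)$. By the coarea formula and Lemma \ref{levels}b,
$$
\frac1\beta\int_\Omega\abs{\nabla^Au}^2
\ge\int_\Omega\abs{\nabla^Au}^2\abs{\nabla\psi}
\ge\mu\int_\Omega\abs u^2\abs{\nabla\psi}
\ge\frac\mu B\int_\Omega\abs u^2.
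$$
Hence $\lambda_1(\Omega,A)\ge\mu\beta/B$, which is Theorem \ref{main}.\qed

\subsection{Sharpness of the constant}\label{sharp}

As in \cite{CS1}, take $\Omega=\{1<\abs x<1+\epsilon\}$ and $A=\Phi\,d\theta$, with $0<\Phi\le\frac12$. The test function $u=1$ gives $\lambda_1(\Omega,A)\le\Phi^2$. Here $\beta=B$, so the right-hand side of \eqref{new} is $\Phi^2/(1+\epsilon)^2$. Letting $\epsilon\to0$ shows that $4\pi^2$ cannot be increased.

\section{Proof of Theorem \ref{holes}}\label{secholes}

As in \cite{CS2}, we assign each point to its nearest hole. We bound $\abs u$ on one loop close to that hole, and then carry the bound along the normal rays, a device familiar from magnetic Hardy inequalities \cite{LW}. Write $L=\abs{\bd F}$. Every ray lies in $\bar F$, so $2B\le L$. We have $\gamma\le\frac12$, and we may assume $\gamma>0$.

\subsection{The cells of the holes}

Let $d_j(x)=d(x,G_j)$. A shortest segment from $\bar G_j$ to another component of $\bd\Omega$ contains an orthogonal ray. A shortest segment from the union of the closed holes to a point of $\Omega$ is contained in one. Hence
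\begin{equation}\label{separation}
d(G_j,\bd F)\ge\beta,\qquad d(G_j,G_k)\ge\beta\ \ (j\ne k),\qquad
\min_jd_j\le B\ \text{ on }\Omega.
\end{equation}
Consider the disjoint open sets
$$
\Omega_j=\{x\in\Omega:d_j(x)<d_k(x)\text{ for all }k\ne j\}.
$$
They cover $\Omega$ up to a null set. Indeed, where $d_j=d_k$ with $j\ne k$, the nearest points $x-d_j\nabla d_j\in\bar G_j$ and $x-d_k\nabla d_k\in\bar G_k$ are distinct. So $\nabla(d_j-d_k)\ne0$ there, and $\{d_j=d_k\}$ is a smooth curve.

Fix $j$. Parametrize $\bd G_j$ by arc length as $c(s)$, with outer normal $N(s)$ and curvature $\kappa(s)\ge0$. Outside $\bar G_j$ we use the coordinates $x=c(s)+rN(s)$. Then $r=d_j(x)$, and the area element is $J\,dr\,ds$ with $J(s,r)=1+r\kappa(s)$. Since $d_k$ is $1$-Lipschitz, $r-d_k$ is non-decreasing in $r$. Together with \eqref{separation} and the convexity of $F$, this gives
$$
\Omega_j=\{(s,r):0<r<R(s)\},\qquad\text{where }\ \beta/2\le R(s)\le B.
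$$
For $t>0$ the set $\{r=t\}\cap F$ lies on the boundary of the convex set $\{d_j<t\}\cap F$, so its length is at most $L$. In particular $\abs{\Omega_j}\le LB$.

\subsection{The estimate on a cell}

Let $u$ be a first eigenfunction of $\Omega$ and put $E=\int_{\Omega_j}\abs{\nabla^Au}^2$. By averaging, there is $t\in(\beta/4,\beta/2)$ with $\int_{r=t}\abs{\nabla^Au}^2\le4E/\beta$. The loop $\{r=t\}$ lies in $\Omega_j$, has flux $\Phi_j$ and has length $\ell\le L$. Apply \eqref{gauge} to this loop, starting from any of its points $x$:
$$
4\gamma\abs{u(x)}\le2\abs{\sin\pi\Phi_j}\,\abs{u(x)}=\abs{w(\ell)-w(0)}
\le\int_{r=t}\abs{\nabla^Au}\le\sqrt{\frac{4LE}\beta}.
$$
Thus $\abs u\le M$ on the loop, where $M^2=LE/(4\beta\gamma^2)$.

The first two relations in \eqref{gauge} also hold along a segment. Using them on the normal rays, we get on $\Omega_j$
$$
\abs u\le M+v,\qquad\text{where}\quad
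v(s,r)=\Big|\int_t^r\abs{\nabla^Au}(s,\tau)\,d\tau\Big|.
$$
For $\tau$ between $t$ and $r$ we have $J(s,r)/J(s,\tau)\le\max\{1,r/t\}\le4B/\beta$. So the Cauchy--Schwarz inequality gives
$$
v(s,r)^2J(s,r)\le\frac{4B}\beta\,\abs{r-t}\int_0^{R(s)}\abs{\nabla^Au}^2(s,\tau)\,J(s,\tau)\,d\tau.
$$
We integrate in $r$ and $s$. Since $\int_0^B\abs{r-t}\,dr\le B^2/2$, $2B\le L$ and $\gamma\le\frac12$,
$$
\int_{\Omega_j}v^2\le\frac{2B^3}\beta\,E\le\frac{L^2B}{8\beta\gamma^2}\,E.
$$
Therefore
$$
\int_{\Omega_j}\abs u^2\le2M^2LB+2\int_{\Omega_j}v^2
\le\Big(\frac12+\frac14\Big)\frac{L^2B}{\beta\gamma^2}\int_{\Omega_j}\abs{\nabla^Au}^2.
$$
Summing over $j$ proves Theorem \ref{holes}.\qed

\subsection{The widths when there are several holes}\label{compare}

We check that $B\ge2\beta$ when $n\ge2$. This was used only in the comparison with \eqref{oldholes}. Number the holes so that $\bar G_1$ contains a rightmost point of $\bar G_1\cup\dots\cup\bar G_n$. Let $S$ be the set of points of $\bd G_1$ whose outer normal half-line meets another closed hole. The set $S$ is closed, contains a point nearest to $G_2$, and omits the rightmost point. As $\bd G_1$ is connected, some $p\in S$ is a limit of points $q_m\in\bd G_1\setminus S$.

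Fix $0<r<2\beta$. By \eqref{separation}, the half-line from $p$ travels at least $\beta$ to reach another hole, and at least $\beta$ more to reach $\bd F$. So $p+rN(p)\in F$, and hence $q_m+rN(q_m)\in F$ for large $m$. The ray from $q_m$ meets no other hole, so it is longer than $r$. Thus $B\ge2\beta$.

\section{Proof of Theorem \ref{poles}}\label{secpoles}

As in \cite{CS2}, we use the Voronoi cells
$$
F_j=\{x\in F:\abs{x-p_j}<\abs{x-p_k}\text{ for all }k\ne j\}.
$$
They are disjoint and cover $F$ up to a null set. They are convex, so $\abs{\bd F_j}\le\abs{\bd F}$. Put $b=\beta(\mathcal P)/2$ if $n\ge2$, and $b=\beta(\mathcal P)$ if $n=1$. Then $F_j$ contains the open disk of radius $b$ about $p_j$, and lies in the disk of radius $B(\mathcal P)$ about $p_j$. So for $\delta<b$ both widths of the annulus $F_j\setminus\mathcal P(\delta)$ lie between $b-\delta$ and $B(\mathcal P)$. By Theorem \ref{main}, every $u\in H^1(F\setminus\mathcal P(\delta))$ satisfies
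$$
\int_{F_j\setminus\mathcal P(\delta)}\abs{\nabla^Au}^2\ge
\frac{4\pi^2}{\abs{\bd F}^2}\,\frac{b-\delta}{B(\mathcal P)}\,\gamma^2
\int_{F_j\setminus\mathcal P(\delta)}\abs u^2.
$$
Summing over $j$ bounds $\lambda_1(F\setminus\mathcal P(\delta),A)$ from below by the same constant, and the theorem follows as $\delta\to0$.\qed

\end{document}
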